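\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\theoremstyle{plain}
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{lemma}[defin]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\pa}{\partial}
\newcommand{\dd}{{\rm d}}
\newcommand{\ddt}{\frac{\dd}{\dd t}}
\newcommand{\veps}{\varepsilon}
\newcommand{\Lb}{\Lambda^{\beta}}
\newcommand{\Lh}{\Lambda^{\beta/2}}

\begin{document}

\title{\textsc{\Large\textbf{Global existence for non-homogeneous incompressible fluids with arbitrarily weak fractional dissipation}}}
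\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We consider the planar density-dependent Navier--Stokes equations with dissipation $\nu(-\Delta)^{\beta/2}$, in the whole energy-supercritical range $0<\beta<2$. We prove that any finite energy velocity field with vorticity in $L^2\cap L^\infty$, however large, generates a unique global solution if the initial density varies slowly enough. The condition is explicit and scaling invariant. It asks only for the Lipschitz seminorm of the density to be small: the density ratio is arbitrary, and no behaviour at infinity is prescribed. To our knowledge, global solutions with large velocity were previously available only for $\beta>1$ and almost constant densities. For data of any size, we also prove local well-posedness in the Yudovich class and a Beale--Kato--Majda criterion involving the vorticity alone.
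}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 35R11, 35A01, 76D03 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize density variations; fractional dissipation; global well-posedness; Yudovich solutions; continuation criterion.}

\section{Introduction}

Models of large-scale flows dissipate kinetic energy in different ways. Bottom friction acts at the same rate on all scales, whereas molecular viscosity acts at a rate proportional to the square of the wave number. Fractional powers of the Laplacian fill the gap between these two mechanisms.

For a planar fluid of constant density, the choice of the power has no effect on global regularity, because the vorticity obeys a maximum principle. Density variations change the picture. They produce vorticity, at a rate which depends quadratically on the velocity and linearly on the density gradient, while the flow amplifies that gradient. The kinetic energy controls this loop only if the dissipation is at least as strong as the Laplacian. Our aim is to construct large global solutions when it is weaker, and possibly much weaker.

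\subsection{The equations under study}

Set $\Lambda:=(-\Delta)^{1/2}$. Given $\nu>0$ and $0<\beta<2$, we study the system
\begin{equation}\label{eq:main}
\left\{\begin{array}{l}
\pa_t\rho+u\cdot\nabla\rho=0\\[1ex]
\rho\,(\pa_tu+u\cdot\nabla u)+\nu\,\Lb u+\nabla\Pi=0\\[1ex]
\div u=0
\end{array}\right.
\qquad\mbox{ in }\ \R_+\times\R^2,
\end{equation}
for the density $\rho$, the velocity $u$ and the pressure $\Pi$. We write $\omega:=\curl u=\pa_1u^2-\pa_2u^1$ for the vorticity. Two constants $0<\rho_*<\rho^*$ are fixed once and for all, and the initial datum satisfies
\begin{equation}\label{eq:data}
\rho_*\leq\rho_0\leq\rho^*,\qquad \nabla\rho_0\in L^\infty,\qquad u_0\in L^2,\qquad \div u_0=0,\qquad \omega_0\in L^2\cap L^\infty .
\end{equation}

\subsection{Previous results}

For $\beta=2$, the energy is critical and global solutions exist for data of any size. This goes back to Ladyzhenskaya and Solonnikov \cite{LS}; see \cite{PZZ,DM} for rough densities and vacuum, and \cite{FZ} for hyperdissipative models.

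Without dissipation, system \eqref{eq:main} is locally well-posed for Lipschitz velocities \cite{D,DF}. Singularities have been constructed in presence of a $C^{1,\alpha}$ force \cite{CLM}. The known continuation criteria involve $\nabla u$ \cite{BLS,BF}, or its component along the level lines of the density \cite{F1}. A counterpart of Yudovich's theorem \cite{Y} has been obtained in \cite{F2}, conditionally on an \textsl{a priori} geometric bound.

In the intermediate range, the closest result we know of is due to Li, Miao and Xue \cite{LMX}. For $1<\beta<2$, they construct global solutions with large velocity when $\rho_0-1$ is small in $L^2\cap L^\infty$, and they prove uniqueness under a further smallness assumption in multiplier spaces. Their proof uses maximal regularity for the fractional Stokes system, a method suited to a dissipation of higher order than the transport term. This leaves two questions open.
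\begin{itemize}
\item Do large velocities generate global solutions when $0<\beta\leq1$?
\item For any $\beta<2$, can the density ratio be large at the same time as the velocity?
\end{itemize}
Another degenerate dissipation, horizontal viscosity, has been studied recently in \cite{AGZ}; there, both the velocity and the density variation are small. For $\beta=2$ and variable viscosity, conditions of slow variation appear in \cite{LZ}.

Our starting point is the work of Bravin and Fanelli \cite{BF} on Ekman friction $\alpha\rho^\gamma u$. The case $\gamma=0$ is the endpoint $\beta=0$ of \eqref{eq:main}, and for it they obtain global solutions with small velocity. For $\gamma=1$ the damping has a constant coefficient after division by $\rho$, and they reach large planar velocities when $\rho_0-1$ is small.

\subsection{Main results and strategy of the proof: an overview}

\paragraph*{The results.}
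Theorem \ref{th:global} answers both questions in the affirmative, for every $\beta\in\,]0,2[\,$. Its only smallness assumption bears on $\|\nabla\rho_0\|_{L^\infty}$. Theorem \ref{th:local} concerns data of any size. It shows that any positive amount of fractional dissipation yields a local Yudovich theory and the criterion of Beale, Kato and Majda \cite{BKM} in its original form. For $\beta=0$, the latter is left as a question in \cite{BF}.

We do not prove global regularity for all data. Moreover, our densities are Lipschitz continuous, so we do not recover the results of \cite{LMX} on discontinuous densities.

\paragraph*{Approach.}
We borrow the central idea of \cite{BF}. Global existence is reduced to the time integrability of $\|\nabla u\|_{L^\infty}$. In the dyadic estimates, the dissipative term is kept on the left-hand side with its variable coefficient, and only its sign is used. The resulting commutators are of lower order, and they are controlled by interpolation with quantities provided by the kinetic energy. We also follow \cite{BF} in bounding the quadratic part of the pressure through Lebesgue norms of the vorticity.

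In \cite{BF}, this scheme is powered by the exponential decay of the energy. Here there is no spectral gap, and the energy decays at no uniform rate. We replace exponential decay by two estimates, both of which tolerate an arbitrary density ratio.

The first one is pointwise. The vorticity solves
\[
\rho\,(\pa_t\omega+u\cdot\nabla\omega)+\nu\Lb\omega=-\nabla\rho\wedge(\pa_tu+u\cdot\nabla u),
\]
and the coefficient $\rho$ is harmless at a maximum point. Lower bounds for $\Lb$ at such a point, in the spirit of \cite{CC,WZ,CV}, then give integrable decay of $\|\omega\|_{L^\infty}$ up to an error proportional to $\nabla\rho$. Applied to dyadic blocks, they give a smoothing effect similar to the one used in \cite{HKR}.

That error is small, but it does not decay. Hence we need a second argument for large times, based on time-weighted energy estimates \textsl{\`a la} Hoff \cite{H}. Their constants are exponentially large, but their rate is better than required. Using the first estimate before a suitable time, and the second one after it, closes the argument.

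\subsection*{Organisation of the paper}
The statements are in Section \ref{s:results} and the tools in Section \ref{s:tools}. Section \ref{s:local} contains the basic estimates and the proof of Theorem \ref{th:local}. Theorem \ref{th:global} is proved in Section \ref{s:global}. The appendix deals with smooth local solutions.

\subsection*{Notation}
We write $\|\cdot\|_q$ for the norm of $L^q(\R^2)$, $H^\infty:=\bigcap_nH^n$ and $a\wedge b:=a^1b^2-a^2b^1$. The material derivative is $D_t:=\pa_t+u\cdot\nabla$, and the acceleration is
\[
w:=D_tu .
\]
Unless otherwise stated, the positive constants $c$ and $C$ depend only on $\beta$, $\rho_*$ and $\rho^*$.

\section{Main results}\label{s:results}

\begin{defin}\label{d:sol}
A \emph{Yudovich solution} on $[0,T]$ is a triplet $(\rho,u,\nabla\Pi)$ which satisfies \eqref{eq:main} almost everywhere and is such that:
\begin{enumerate}[(i)]
\item $\rho\in W^{1,\infty}([0,T]\times\R^2)$ and $\rho_*\leq\rho\leq\rho^*$;
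\item $u\in\mc C([0,T];L^2)$, $\ \omega\in L^\infty([0,T];L^2\cap L^\infty)$ and $\nabla u\in L^2([0,T];L^\infty)$;
\item $w\in L^2([0,T];L^2\cap L^\infty)$, and $\Lb u,\nabla\Pi\in L^2([0,T];L^2)$.
\end{enumerate}
A datum is \emph{smooth} if $\rho_0-\bar\rho$ and $u_0$ belong to $H^\infty$ for some constant $\bar\rho$. A solution is \emph{smooth} if $\rho-\bar\rho$ and $u$ are $\mc C^\infty$ in time with values in every $H^n$.
\end{defin}

\subsection{Global solutions}

\begin{thm}\label{th:global}
Let $0<\beta<2$. There exist $C_0=C_0(\beta,\rho_*,\rho^*)>0$ and $\delta=\delta(\beta)>0$ with the following property. Let $\nu>0$ and let $(\rho_0,u_0)$ satisfy \eqref{eq:data}. Assume that, for some length $\ell>0$,
\begin{equation}\label{eq:small}
\ell\,\|\nabla\rho_0\|_\infty\leq e^{-C_0\,\mc R\log\mc R},\qquad\mbox{where}\qquad
\mc R:=2+\frac{\ell^\beta}{\nu}\left(\frac{\|u_0\|_2}{\ell^2}+\frac{\|\omega_0\|_2}{\ell}+\|\omega_0\|_\infty\right).
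\end{equation}
Then \eqref{eq:main} has a unique Yudovich solution with this datum on every interval $[0,T]$, and
\begin{equation}\label{eq:decay}
\sup_{t\geq0}\Big(\|\nabla\rho(t)\|_\infty+\|\omega(t)\|_{L^4\cap L^\infty}\Big)+\int_0^{+\infty}(1+t)^{1+\delta}\Big(\|\nabla u\|_\infty^2+\|w\|_\infty^2\Big)\dd t<+\infty .
\end{equation}
If the datum is smooth, so is the solution.
\end{thm}

In particular, $\nabla u\in L^1(\R_+;L^\infty)$. Different choices of $\ell$ give the following regimes.

\begin{cor}
Let $0<\beta<2$ and assume \eqref{eq:data}. The solution is global in each of the following cases:
\begin{enumerate}[(a)]
\item $u_0$ and $\nu$ are arbitrary, and $\|\nabla\rho_0\|_\infty$ is small enough;
\item $\rho_0$ and $u_0$ are arbitrary, and $\nu$ is large enough;
\item $\rho_0$ and $\nu$ are arbitrary, and $u_0=\ell^{1-\beta}\,U(\cdot/\ell)$ with an arbitrary profile $U$ and $\ell$ small enough.
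\end{enumerate}
\end{cor}

Indeed, in (a) one takes $\ell=1$. In (b) one first chooses $\ell$ so that \eqref{eq:small} holds for $\mc R\leq3$, and then $\nu$. In (c), the number $\mc R$ does not depend on $\ell$.

\subsection{Data of arbitrary size}

\begin{thm}\label{th:local}
Let $0<\beta<2$ and $\nu>0$.
\begin{enumerate}[(i)]
\item Every datum satisfying \eqref{eq:data} generates a unique Yudovich solution on some interval $[0,T]$. The time $T$ is bounded below in terms of $\beta,\nu,\rho_*,\rho^*$ and the norms in \eqref{eq:data}.
\item If a smooth datum generates a smooth solution with finite maximal time $T^*$, then
\[
\int_0^{T^*}\|\omega(t)\|_\infty\,\dd t=+\infty .
\]
\end{enumerate}
\end{thm}

\subsection{A comment on scaling}
Let $\tau:=\ell^\beta/\nu$. If $(\rho,u,\Pi)$ solves \eqref{eq:main}, then
\[
\Big(\rho,\ \frac{\tau}{\ell}\,u,\ \frac{\tau^2}{\ell^2}\,\Pi\Big)(\tau t,\ell x)
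\]
solves it with $\nu=1$, and \eqref{eq:small} becomes the same condition with $\ell=1$. Thus $\mc R$ plays the role of a Reynolds number at scale $\ell$. \emph{From now on we take $\nu=\ell=1$.}

\section{Toolbox}\label{s:tools}

\subsection{Littlewood--Paley decomposition and interpolation}

Fix a smooth radial function $\chi$, equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$. For $j\in\Z$, set $S_j:=\chi(2^{-j}D)$ and $\Delta_j:=S_{j+1}-S_j$, and denote their kernels by $\phi_j$ and $\psi_j$. Notice that $S_{j-1}\Delta_j=0$.

We use Bernstein's inequalities (see \cite[Chapter 2]{BCD}). Namely, let $q\leq r$, and let $\sigma$ be homogeneous of degree $a$ and smooth away from $0$. Then
\[
\|S_jf\|_r\leq C2^{j(2/q-2/r)}\|f\|_q,\qquad \|\sigma(D)\Delta_jf\|_r\leq C2^{j(a+2/q-2/r)}\|\Delta_jf\|_q .
\]
For a divergence-free $u\in H^\infty$, we also use $\|\nabla u\|_4\leq C\|\omega\|_4$. Splitting $u$ at frequency $2^j$ gives, for $a\in\{0,\beta/2\}$,
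\begin{equation}\label{est:u-inf}
\|u\|_\infty\leq C\big(2^{j(1-a)}\|\Lambda^au\|_2+2^{-j}\|\omega\|_\infty\big),\qquad\mbox{whence}\qquad \|u\|_\infty^2\leq C\|u\|_2\|\omega\|_\infty .
\end{equation}
Splitting $\nabla u$ at frequencies $2^{-L}$ and $2^J$, with integers $L,J\geq0$, gives
\begin{equation}\label{est:log}
\|\nabla u\|_\infty\leq C\big(2^{-2L}\|u\|_2+(L+J)\|\omega\|_\infty+H_J\big),\qquad H_J:=\sum_{j\geq J}\|\Delta_j\omega\|_\infty .
\end{equation}

Three exponents are fixed for the rest of the paper:
\begin{equation}\label{def:exp}
\theta:=\min\Big\{1,\frac{2-\beta}{\beta}\Big\},\qquad \frac2p:=1-\frac{\theta\beta}{2},\qquad \delta:=\frac{\theta}{12}.
\end{equation}
Then $2<p\leq4$ and $1-\beta+2/p\geq1-\beta/2>0$. By Sobolev embedding,
\begin{equation}\label{est:GN}
\|f\|_p\leq C\|f\|_2^{1-\theta}\|\Lh f\|_2^\theta .
\end{equation}

\subsection{A maximum principle with variable density}

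The pointwise bound in the next proof is a variant of those in \cite{CC,WZ,CV}.

\begin{lemma}\label{l:max}
Let $\rho_*\leq\rho\leq\rho^*$, and let $f\in\mc C^1([0,T];H^\infty)$ solve $\rho D_tf+\Lb f=G$. Then, for almost every $t$ and all $j\in\Z$,
\[
\ddt\|f\|_\infty+c\,2^{j\beta}\big(\|f\|_\infty-\|S_jf\|_\infty\big)_+\leq C\|G\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $t$ be a point of differentiability of the Lipschitz function $\|f(\cdot)\|_\infty$. Up to changing the sign of $f$, there is an $x_0$ with $f(t,x_0)=\|f(t)\|_\infty$. At this point, $D_tf=\pa_tf=\ddt\|f\|_\infty$. The increments $f(x_0)-f(x_0-y)$ are non-negative, and $|\phi_j(y)|\leq C2^{-j\beta}|y|^{-2-\beta}$. Therefore $\Lb f(x_0)\geq0$, and
\[
f(x_0)-S_jf(x_0)=\int\big(f(x_0)-f(x_0-y)\big)\phi_j(y)\,\dd y\leq C2^{-j\beta}\Lb f(x_0).
\]
It remains to evaluate the equation at $x_0$ and to divide by $\rho$.
\end{proof}

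\subsection{A trilinear estimate}

\begin{lemma}\label{l:tri}
Let $\rho$ be Lipschitz with $0\leq\rho\leq\rho^*$, let $u\in L^\infty$ be divergence-free, and let $v\in H^1$. Then
\[
\Big|\int(u\cdot\nabla\rho)\,|v|^2\,\dd x\Big|\leq C\,\|u\|_\infty\,\|\nabla\rho\|_\infty^{1-\beta/2}\,\|v\|_2\,\|\Lh v\|_2 .
\]
\end{lemma}

\begin{proof}
Set $f:=|v|^2$ and $B:=\|v\|_2\|\Lh v\|_2$. We have $\|f(\cdot-y)-f\|_1\leq C|y|^{\beta/2}B$. Hence $\|f-S_jf\|_1\leq C2^{-j\beta/2}B$ and $\|\nabla S_jf\|_1\leq C2^{j(1-\beta/2)}B$. The integral to be bounded equals
\[
\int(u\cdot\nabla\rho)(f-S_jf)\,\dd x-\int\rho\,u\cdot\nabla S_jf\,\dd x,
\]
and we conclude by choosing $2^j\simeq\|\nabla\rho\|_\infty$.
\end{proof}

\section{Local well-posedness}\label{s:local}

Given a solution, we introduce the following functions of time:
\[
K:=\|\nabla\rho\|_\infty,\qquad h:=\|\nabla u\|_\infty,\qquad k:=\|w\|_\infty,\qquad b:=\min\{\|w\|_2,\|w\|_p\}.
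\]
For a function $f$ on the time interval $[0,T]$ under consideration, and for $0\leq m\leq2$, we set
\[
[f]_m:=\Big(\int_0^T(1+t)^mf(t)^2\,\dd t\Big)^{1/2}.
\]
The next statement follows from the energy method. Its proof is in Appendix \ref{app}.

\begin{prop}\label{p:smooth}
Every smooth datum satisfying \eqref{eq:data} generates a unique maximal smooth solution. If its lifespan $T^*$ is finite, then $\int_0^{T^*}(h+k)\,\dd t=+\infty$.
\end{prop}

\subsection{Estimates for smooth solutions}

The mass equation gives $\rho_*\leq\rho\leq\rho^*$ and
\begin{equation}\label{est:K}
K(t)\leq K(t_0)\exp\Big(C\int_{t_0}^th\Big).
\end{equation}
Testing the momentum equation against $u$, and then against $\pa_tu$, we get
\begin{gather}
\|u(t)\|_2^2+\int_0^t\|\Lh u\|_2^2\leq C\|u_0\|_2^2,\label{est:en}\\
\ddt\|\Lh u\|_2^2+c\big(\|\pa_tu\|_2^2+\|w\|_2^2\big)\leq C\|u\cdot\nabla u\|_2^2 .\label{est:en1}
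\end{gather}
Since $\curl w=D_t\omega$, the curl of the momentum equation reads
\begin{equation}\label{eq:vort}
\rho\,D_t\omega+\Lb\omega=-\nabla\rho\wedge w .
\end{equation}
Recall that $\int|\omega|^{q-2}\omega\,\Lb\omega\geq0$, see \cite{CC}. Testing \eqref{eq:vort} against $|\omega|^{q-2}\omega$, or using Lemma \ref{l:max} if $q=\infty$, we find
\begin{equation}\label{est:vort}
\|\omega(t)\|_q\leq C\|\omega_0\|_q+C\int_0^tK\,\|w\|_q,\qquad q\in\{2,4,\infty\}.
\end{equation}

\begin{lemma}\label{l:dyadic}
Set $g:=Kk+\|\omega\|_\infty h$. For all integers $j,J\geq0$, one has
\begin{align}
\|\Delta_j\omega(t)\|_\infty&\leq Ce^{-c2^{j\beta}t}\|\omega_0\|_\infty+C\int_0^te^{-c2^{j\beta}(t-\tau)}g(\tau)\,\dd\tau,\label{est:block}\\
h&\leq C\big(2^{2J}b+H_J\big),\label{est:h}\\
k&\leq C\Big(2^Jb+\sum_{j\geq J}2^{j(\beta-1)}\|\Delta_j\omega\|_\infty+2^{-J}Kk+2^{-J/2}\|\omega\|_4\,h\Big).\label{est:k}
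\end{align}
\end{lemma}

\begin{proof}
Applying $\Delta_j\curl$ to the momentum equation, we obtain $\rho D_t\Delta_j\omega+\Lb\Delta_j\omega=-G_j$, where
\begin{align*}
G_j(x)&=\int\big(\rho(y)-\rho(x)\big)\,\nabla\psi_j(x-y)\wedge w(y)\,\dd y\\
&\qquad+\rho(x)\int\nabla\psi_j(x-y)\cdot\big(u(y)-u(x)\big)\,\omega(y)\,\dd y .
\end{align*}
As $\int|y|\,|\nabla\psi_j(y)|\,\dd y\leq C$, we have $\|G_j\|_\infty\leq Cg$. Since $S_{j-1}\Delta_j=0$, Lemma \ref{l:max} gives \eqref{est:block}.

Next, $\Lb u=-\mathbb P(\rho w)$, where $\mathbb P$ is the Leray projector. Thus, for $r\in\{2,p\}$ and all $j\in\Z$,
\[
\|\Delta_j\nabla u\|_\infty\leq C2^{j(1-\beta+2/r)}\|w\|_r .
\]
The exponent $1-\beta+2/r$ lies in $]0,2[$ by \eqref{def:exp}. Summing over $j<J$ proves \eqref{est:h}.

Finally, $\|S_J(\rho w)\|_\infty\leq C2^Jb$. For the high frequencies we use the identities
\[
\curl(\rho w)=-\Lb\omega,\qquad \div(\rho w)=\nabla\rho\cdot w+\rho\sum_{i,l}\pa_iu^l\,\pa_lu^i .
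\]
The last term is bounded in $L^4$ by $C\|\omega\|_4h$. Hence
\[
\|\Delta_j(\rho w)\|_\infty\leq C2^{-j}\big(2^{j\beta}\|\Delta_j\omega\|_\infty+Kk+2^{j/2}\|\omega\|_4h\big),
\]
and summing over $j\geq J$ proves \eqref{est:k}.
\end{proof}

As a consequence, $h$ and $k$ are controlled by the low order quantity $b$, with the same time weight.

\begin{prop}\label{p:key}
Let $Q\geq2$, and assume that $K+\|\omega\|_{L^4\cap L^\infty}\leq Q$ on $[0,T]$. Then, with $N:=4+2/\beta$, for all $0\leq m\leq2$ and $J\geq0$ one has
\begin{gather}
[H_J]_m\leq C\big(2^{-J\beta/2}Q+2^{-J\beta}[g]_m\big),\label{est:HJ}\\
[h]_m+[k]_m\leq CQ^N\big(1+[b]_m\big).\label{est:key}
\end{gather}
The constants do not depend on $T$.
\end{prop}

\begin{proof}
We have $1+t\leq(1+\tau)(1+t-\tau)$ for $0\leq\tau\leq t$. So \eqref{est:block} and Young's convolution inequality give, for $j\geq0$,
\[
\big[\|\Delta_j\omega\|_\infty\big]_m\leq C\big(2^{-j\beta/2}Q+2^{-j\beta}[g]_m\big).
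\]
This implies \eqref{est:HJ}. Since $\beta<2$, it also implies that the sum in \eqref{est:k} has norm at most $C(Q+2^{-J}[g]_m)$. Now $g\leq Q(h+k)$, so \eqref{est:h} and \eqref{est:k} yield
\[
[h]_m+[k]_m\leq C\big(2^{2J}[b]_m+Q\big)+CQ\big(2^{-J\beta}+2^{-J/2}\big)\big([h]_m+[k]_m\big).
\]
The last term can be absorbed for some $J$ with $2^J\leq CQ^{2+1/\beta}$.
\end{proof}

Under the same assumption, \eqref{est:u-inf} and \eqref{est:en} give
\[
\|u\cdot\nabla u\|_2\leq\|u\|_4\|\nabla u\|_4\leq C(\|u_0\|_2+Q)\,Q .
\]
Thus \eqref{est:en1} and \eqref{est:key} imply
\begin{equation}\label{est:finite}
\big[\|w\|_2\big]_0+[h]_0+[k]_0\leq C_1Q^{N+2},
\end{equation}
where $C_1$ also depends on upper bounds for $\|u_0\|_{H^1}$ and $T$.

\subsection{Existence and uniqueness: proof of Theorem \ref{th:local}(i)}\label{ss:exist}

\paragraph*{Uniform lifespan.}
Consider a smooth solution. Suppose that $K+\|\omega\|_{L^4\cap L^\infty}\leq Q$ on $[0,t]$, with $t\leq1$. By \eqref{est:K}, \eqref{est:vort} and \eqref{est:finite},
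\[
K(t)+\|\omega(t)\|_{L^4\cap L^\infty}\leq K(0)\exp\big(C_1t^{1/2}Q^{N+2}\big)+C\|\omega_0\|_{L^2\cap L^\infty}+C_1t^{1/2}Q^{N+3}.
\]
Take $Q:=2+4K(0)+4C\|\omega_0\|_{L^2\cap L^\infty}$. The right-hand side is at most $Q/2$ for $t\leq T$, where $T>0$ depends only on bounds for the norms in \eqref{eq:data}. By continuity and Proposition \ref{p:smooth}, the solution exists on $[0,T]$ and satisfies \eqref{est:finite} there.

\paragraph*{Existence.}
Let $(\eta_n)$ be a non-negative, compactly supported mollifier. For a datum satisfying \eqref{eq:data}, set
\[
u_0^n:=\eta_n*u_0,\qquad \rho_0^n:=\rho_*+\zeta(\cdot/n)\,(\eta_n*\rho_0-\rho_*),
\]
where $\zeta\in\mc C^\infty_c$ takes values in $[0,1]$ and equals $1$ near $0$. These data are smooth and $\rho_*\leq\rho_0^n\leq\rho^*$. The norms of the velocity do not increase, and $\|\nabla\rho_0^n\|_\infty\leq\|\nabla\rho_0\|_\infty+C/n$.

The corresponding solutions are uniformly bounded in all the spaces of Definition \ref{d:sol}. Here we use \eqref{est:vort} with $q=2$, and the identities $\Lb u^n=-\mathbb P(\rho^nw^n)$ and $\nabla\Pi^n=(\mathbb P-{\rm Id})(\rho^nw^n)$. In addition, $(\pa_tu^n)$ is bounded in $L^2([0,T];L^2)$. Along a subsequence, $\rho^n$ converges locally uniformly, $u^n$ converges in $\mc C([0,T];L^2_{\rm loc})$, and $\nabla u^n$ and $w^n$ converge weakly. This suffices to pass to the limit in the equations, and the limit is a Yudovich solution.

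\paragraph*{Uniqueness.}
Take two Yudovich solutions with the same datum, and set $r:=\rho_1-\rho_2$ and $v:=u_1-u_2$. Then
\begin{gather*}
\pa_tr+u_1\cdot\nabla r=-v\cdot\nabla\rho_2,\\
\rho_1(\pa_tv+u_1\cdot\nabla v)+\Lb v+\nabla(\Pi_1-\Pi_2)=-r\,w_2-\rho_1\,v\cdot\nabla u_2 .
\end{gather*}
Since $u_1$ has a Lipschitz flow and $r(0)=0$, we have $\|r(t)\|_2\leq\int_0^tK_2\|v\|_2$. Testing the second equation against $v$ gives
\[
\|v(t)\|_2\leq C\int_0^t\big(k_2\|r\|_2+h_2\|v\|_2\big).
\]
As $K_2$, $h_2$ and $k_2$ are integrable, Gr\"onwall's lemma gives $r=0$ and $v=0$.

\subsection{The continuation criterion: proof of Theorem \ref{th:local}(ii)}

Assume that $T^*<+\infty$ and $\int_0^{T^*}\|\omega\|_\infty<+\infty$. Below, $C_1$ may depend on this integral, on $T^*$ and on the datum. For $0<t_0<T<T^*$, set
\[
Q:=2+\sup_{[0,T]}\big(K+\|\omega\|_{L^4\cap L^\infty}\big),\qquad \bar K:=1+\sup_{[0,T]}K,\qquad \eta:=\int_{t_0}^{T^*}\|\omega\|_\infty .
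\]
We are going to bound $Q$ independently of $T$.

By \eqref{est:HJ} and \eqref{est:finite}, there is $J\leq C\log Q$ such that $[H_J]_0\leq C_1$. With this $J$ and $L=0$, inequality \eqref{est:log} reads $h\leq C_1+C\|\omega\|_\infty\log Q+CH_J$. Since $\int_0^T\|\omega\|_\infty^2\leq C_1Q$, it follows that
\[
\int_0^Th\leq C_1\log Q,\qquad [h]_0\leq C_1Q^{1/2}\log Q,\qquad \int_{t_0}^Th\leq C_1+C\eta\log Q .
\]
The third bound and \eqref{est:K} give $\bar K\leq C_2Q^{C\eta}$, where $C_2$ may also depend on $t_0$. The second bound, together with \eqref{est:en1} and $\|u\cdot\nabla u\|_2\leq C\|u_0\|_2h$, gives
\[
\int_0^T\|w\|_2\leq C_1Q^{1/2}\log Q .
\]
Next, integrating \eqref{est:block} in time, we get
\[
\int_0^T\|\Delta_j\omega\|_\infty\leq2^{-j\beta}\Big(C\bar K\int_0^Tk+C_1Q\log Q\Big).
\]
Inserting these bounds in \eqref{est:k}, we find, for any $J\geq0$,
\[
\int_0^Tk\leq C_1\big(2^JQ^{1/2}+2^{-J/2}Q\big)\log Q+C2^{-J}\bar K\int_0^Tk .
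\]
Choosing $2^J$ to be a large multiple of $\bar KQ^{1/3}$, we obtain $\int_0^Tk\leq C_1\bar KQ^{5/6}\log Q$. The same bound holds for $\int_0^T\|w\|_4$, by interpolation. Then \eqref{est:vort} yields
\[
Q\leq C_1\bar K^2Q^{5/6}\log Q\leq C_2\,Q^{5/6+2C\eta}\log Q .
\]
Fix $t_0$ so close to $T^*$ that $2C\eta\leq1/12$. Then $Q$ is bounded independently of $T$. By \eqref{est:finite}, $h+k\in L^2([0,T^*[)$, which contradicts Proposition \ref{p:smooth}.

\section{Global well-posedness: proof of Theorem \ref{th:global}}\label{s:global}

It is enough to prove the following statement about smooth solutions.

\begin{prop}\label{p:global}
There is $C_0>0$ such that the following holds. Let $M\geq2$, and let $(\rho_0,u_0)$ be a smooth datum satisfying \eqref{eq:data} and
\[
\|u_0\|_2+\|\omega_0\|_2+\|\omega_0\|_\infty\leq M,\qquad \veps:=\|\nabla\rho_0\|_\infty\leq e^{-C_0M\log M}.
\]
Then the smooth solution is global, and the left-hand side of \eqref{eq:decay} is at most $e^{CM\log M}$.
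\end{prop}

Indeed, assume \eqref{eq:small} with $C_0+1$ in place of $C_0$. For $n$ large, the approximate data of Subsection \ref{ss:exist} satisfy the hypotheses of the proposition with $M=\mc R$. Together with \eqref{est:en}, \eqref{est:vort} and \eqref{est:finite}, the proposition provides the bounds needed to pass to the limit on every interval $[0,T]$. Estimate \eqref{eq:decay} follows by weak lower semicontinuity, and uniqueness has already been proved.

\subsection{Setting of the argument}

Suppose that, on some interval $[0,T]$ with $T<T^*$,
\begin{equation}\label{boot}
\sup_{[0,T]}\|\omega\|_{L^4\cap L^\infty}\leq C_aM,\qquad [h]_{1+\delta}\leq A:=C_bM\log M .
\end{equation}
The constant $C_a\geq4$ is taken to be four times the constant in \eqref{est:vort}, which we may assume is at least $2$. The constant $C_b\geq2$ will be chosen at the end. We shall show that both bounds in \eqref{boot} hold with an extra factor $1/2$.

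The constants $C$ below do not depend on $C_b$. The letter $E$ stands for any quantity of the form $e^{CA}$. As $A\geq M$, this covers all powers of $M$ and $A$. Only finitely many such quantities occur. Hence, if $C_0$ is large enough with respect to $C_b$, each of them satisfies $\veps E\leq1$.

By the Cauchy--Schwarz inequality, $\int_0^Th\leq CA$. Then \eqref{est:K} gives
\begin{equation}\label{est:Ksmall}
K\leq\veps E,\qquad\mbox{ so that we may assume }\qquad K\leq1\quad\mbox{ and }\quad MK^{2-\beta}\leq1 .
\end{equation}

\subsection{Decay with large constants}

In this subsection we improve the time weight in \eqref{boot}, at the price of a factor $E$.

\subsubsection*{First order estimate}
By \eqref{est:en}, $\|u\cdot\nabla u\|_2\leq CMh$. Multiply \eqref{est:en1} by $1+t$, integrate, and use \eqref{est:en} and \eqref{boot}. This gives
\begin{equation}\label{est:first}
(1+t)^{1/2}\|\Lh u(t)\|_2+\big[\|\pa_tu\|_2\big]_1+\big[\|w\|_2\big]_1\leq CMA .
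\end{equation}
We now use \eqref{est:u-inf} with $a=\beta/2$ and $2^j\simeq(1+t)^{1/4}$, and also \eqref{est:GN}. We deduce
\begin{equation}\label{est:udecay}
\|u(t)\|_\infty\leq CMA\,(1+t)^{-1/4},\qquad \|u(t)\|_p\leq CMA\,(1+t)^{-\theta/2}.
\end{equation}

\subsubsection*{Second order estimate}
Set $v:=\pa_tu$. Differentiating the momentum equation in time, we get
\[
\rho\,D_tv+\Lb v+\nabla\pa_t\Pi=-\rho\,v\cdot\nabla u+(u\cdot\nabla\rho)\,(v+u\cdot\nabla u).
\]
We test this equation against the divergence-free field $v$. By Lemma \ref{l:tri}, \eqref{est:u-inf} and \eqref{est:Ksmall},
\[
\Big|\int(u\cdot\nabla\rho)|v|^2\Big|\leq\frac12\|\Lh v\|_2^2+CMK^{2-\beta}h\,\|v\|_2^2\leq\frac12\|\Lh v\|_2^2+Ch\,\|v\|_2^2 .
\]
Consequently, $y:=\|\sqrt\rho\,v\|_2^2$ satisfies
\[
y'+\|\Lh v\|_2^2\leq Ch\,y+CM\|u\|_\infty\,h\,\|v\|_2 .
\]
Multiplying by $t^{5/4}$ and using \eqref{est:udecay}, we obtain
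\[
\ddt\big(t^{5/4}y\big)+t^{5/4}\|\Lh v\|_2^2\leq Ch\,t^{5/4}y+Ct^{1/4}\|v\|_2^2+CM^2A\,(1+t)\,h\,\|v\|_2 .
\]
By \eqref{boot} and \eqref{est:first}, the time integral of the last two terms is at most $CM^3A^3$. Gr\"onwall's lemma then gives
\begin{equation}\label{est:second}
\int_0^Tt^{5/4}\|\Lh v\|_2^2\,\dd t\leq E .
\end{equation}

\subsubsection*{Consequences}
Observe that $1+3\delta=(1-\theta)+\frac54\theta$. By \eqref{est:GN}, H\"older's inequality, \eqref{est:first} and \eqref{est:second},
\[
\int_0^Tt^{1+3\delta}\|\pa_tu\|_p^2\,\dd t\leq E .
\]
Moreover $\|u\cdot\nabla u\|_p\leq CMA(1+t)^{-\theta/2}h$ by \eqref{est:udecay}, and $3\delta\leq\theta$. Hence $\big[\|u\cdot\nabla u\|_p\big]_{1+3\delta}\leq E$. Using $b\leq\|w\|_2$ for $t\leq1$ and $b\leq\|w\|_p$ for $t\geq1$, we conclude that $[b]_{1+3\delta}\leq E$. Proposition \ref{p:key}, applied with $Q=C_aM+1$, now gives
\begin{equation}\label{est:large}
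[h]_{1+3\delta}+[k]_{1+3\delta}\leq E .
\end{equation}
In particular $\int_0^Tk\leq E$. Also, since $\|w\|_4\leq\|w\|_2^{1/2}k^{1/2}$,
\[
\int_0^T\|w\|_4\leq\big[\|w\|_2\big]_1^{1/2}\,[k]_{1+3\delta}^{1/2}\,\Big(\int_0^{+\infty}(1+t)^{-1-3\delta/2}\dd t\Big)^{1/2}\leq E .
\]
Together with \eqref{est:Ksmall}, this shows that the total production of vorticity is small:
\begin{equation}\label{est:torque}
\int_0^TK\,\|w\|_{L^4\cap L^\infty}\leq\veps E .
\end{equation}
By \eqref{est:vort}, we get $\|\omega\|_{L^4\cap L^\infty}\leq C_aM/4+\veps E\leq C_aM/2$. The first bound in \eqref{boot} is thus improved.

\subsection{Decay with constants independent of $A$}

Set $\Omega:=\|\omega\|_\infty$. By \eqref{est:en}, $\|S_j\omega\|_\infty\leq C2^{2j}M$. At each time at which $\Omega>0$, we choose the largest $j\in\Z$ such that $C2^{2j}M\leq\Omega/2$. Lemma \ref{l:max}, applied to \eqref{eq:vort}, then gives
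\[
\Omega'+cM^{-\beta/2}\,\Omega^{1+\beta/2}\leq CKk\qquad\mbox{ almost everywhere.}
\]
Hence $z:=\Omega-C\int_0^tKk$ satisfies $z'\leq-cM^{-\beta/2}z_+^{1+\beta/2}$, with $z(0)\leq M$. In view of \eqref{est:torque},
\begin{equation}\label{est:Omega}
\Omega(t)\leq CM(1+t)^{-2/\beta}+\veps E .
\end{equation}

Let $T_1\geq1$. We use \eqref{est:Omega} for $t\leq T_1$. For $t\geq T_1$, we use \eqref{est:large} and $\Omega\leq Ch$. Since $\delta<2/\beta-1$, the function $(1+t)^{1+2\delta-4/\beta}$ is integrable on $\R_+$. Therefore
\[
[\Omega]_{1+2\delta}\leq CM+\veps E\,T_1^{3/2}+E\,T_1^{-\delta/2}.
\]
Take $T_1:=E^{2/\delta}$, with the $E$ of the last term. That term then equals $1$, and the middle term is again of the form $\veps E$. We have proved that
\begin{equation}\label{est:Omega2}
[\Omega]_{1+2\delta}\leq CM .
\end{equation}

\subsection{End of the argument}

We apply \eqref{est:log} with $2^L\simeq1+t$, so that $L\leq C(1+t)^{\delta/2}$. By \eqref{est:Omega2}, for any $J\geq0$,
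\[
[h]_{1+\delta}\leq CM(1+J)+C[H_J]_{1+\delta}.
\]
By \eqref{boot}, \eqref{est:Ksmall} and \eqref{est:large}, we have $[g]_{1+\delta}\leq\veps E+CM[h]_{1+\delta}$. So \eqref{est:HJ} gives
\[
[h]_{1+\delta}\leq CM(1+J)+C2^{-J\beta}M\,[h]_{1+\delta}.
\]
The last term is absorbed for some $J\leq C\log M$. We arrive at
\[
[h]_{1+\delta}\leq C_3\,M\log M,
\]
where $C_3$ does not depend on $C_b$. We now fix $C_b:=\max\{2,2C_3\}$, and then $C_0$ large enough. The second bound in \eqref{boot} is improved as well.

Both bounds in \eqref{boot} hold for small $T$, and their left-hand sides are continuous in $T$. Hence they hold for every $T<T^*$, and so does \eqref{est:large}. In particular $h+k\in L^1([0,T^*[)$, and Proposition \ref{p:smooth} forces $T^*=+\infty$. The bound on \eqref{eq:decay} follows from \eqref{boot}, \eqref{est:Ksmall} and \eqref{est:large}. This proves Proposition \ref{p:global}, and with it Theorem \ref{th:global}.

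\appendix

\section{Appendix: proof of Proposition \ref{p:smooth}}\label{app}

We use a semi-Galerkin scheme. Let $P_R$ be the orthogonal projector of $L^2$ onto the divergence-free fields with spectrum in $\{|\xi|\leq R\}$. We look for $u=P_Ru$ and $\rho$ such that
\[
\pa_t\rho+u\cdot\nabla\rho=0,\qquad P_R(\rho w)+\Lb u=0,\qquad (\rho,u)_{|t=0}=(\rho_0,P_Ru_0).
\]
On the range of $P_R$, all the $H^n$ norms are equivalent, and the operator $v\mapsto P_R(\rho v)$ is coercive. Solving the first equation by characteristics, we obtain a contraction for $u$ in $\mc C([0,T];L^2)$, for small $T$. The solution is global by \eqref{est:en}.

The next estimates only use $\pa^{2\gamma}u$ and $\pa^{2\gamma}\pa_tu$ as test functions. Hence they hold for the scheme, uniformly in $R$, and also for smooth solutions of \eqref{eq:main}. Set
\[
\mc E_n:=\|\rho-\bar\rho\|_{H^n}^2+\sum_{|\gamma|\leq n}\|\sqrt\rho\,\pa^\gamma u\|_2^2,
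\]
and recall the classical inequality (see \cite[Chapter 3]{MB})
\[
\|[\pa^\gamma,a]f\|_2\leq C_\gamma\big(\|\nabla a\|_\infty\|f\|_{H^{|\gamma|-1}}+\|f\|_\infty\|\nabla a\|_{H^{|\gamma|-1}}\big).
\]

Testing against $\pa^{2\gamma}\pa_tu$ gives
\[
\|\pa^\gamma w\|_2\leq C\big(\|\Lb\pa^\gamma u\|_2+\|\pa^\gamma(u\cdot\nabla u)\|_2+\|[\pa^\gamma,\rho]w\|_2\big).
\]
By induction on $|\gamma|\leq n-1$, we deduce
\begin{equation}\label{est:A1}
\|w\|_{H^{n-1}}\leq C_n(1+K)^{n-1}\big(\|\Lb u\|_{H^{n-1}}+(\|u\|_\infty+k)\,\mc E_n^{1/2}\big),
\end{equation}
and the term containing $k$ is absent when $n=1$.

Next, we test against $\pa^{2\gamma}u$ for $|\gamma|\leq n$, and we add the $H^n$ estimate for the transport of $\rho$. The terms to be bounded are commutators, namely $[\pa^\gamma,\rho]w$, $\ \rho[\pa^\gamma,u\cdot\nabla]u$ and $[\pa^\gamma,u\cdot\nabla]\rho$. We find
\[
\ddt\mc E_n+c\|\Lh u\|_{H^n}^2\leq C_nK\|w\|_{H^{n-1}}\mc E_n^{1/2}+C_n(K+h+k)\,\mc E_n .
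\]
Since $\beta<2$, we have $\|\Lb u\|_{H^{n-1}}\leq C_n\|\Lh u\|_{H^n}$. So \eqref{est:A1} and Young's inequality give
\begin{equation}\label{est:A2}
\ddt\mc E_n\leq C_n(1+K)^{2n}\big(1+\|u\|_\infty+h+k\big)\,\mc E_n .
\end{equation}

Now $k\leq C\|w\|_2^{1/2}\|w\|_{H^2}^{1/2}$. Using \eqref{est:A1} with $n=1$ and $n=3$, we see that $k$ is bounded by a polynomial in $\mc E_4$. The same is true of $K$, $h$ and $\|u\|_\infty$. Thus \eqref{est:A2} bounds $\mc E_4$ on a time interval which depends only on $\mc E_4(0)$, and then it bounds every $\mc E_n$ on that same interval. By \eqref{est:A1}, the time derivatives are bounded as well. Letting $R\to+\infty$, we obtain a solution by local compactness. Its smoothness in time follows from the equations. Uniqueness was proved in Subsection \ref{ss:exist}, by an argument which does not use the present proposition.

Finally, suppose that $T^*<+\infty$ and $h+k\in L^1([0,T^*[)$. Then $K$ is bounded by \eqref{est:K}, and $\|u\|_\infty\leq C(\|u_0\|_2+h)$. By \eqref{est:A2}, $\mc E_4$ is bounded on $[0,T^*[$. The solution can therefore be continued beyond $T^*$, a contradiction.

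\end{document}
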